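\documentclass[10pt]{iopart}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{All-order light deflection by tidal charged black holes and naked singularities on the brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the deflection of light by a brane object of mass $m$ and tidal charge $q$ as a series in the mass whose coefficients are exact in the tidal charge. We give all coefficients in closed form, an explicit truncation bound, and the exact domain of convergence. The series converges for every scattered ray if and only if $q\leq m^{2}$ or $q\geq 3\sqrt{3}m^{2}/4$. In the second case it holds for all impact parameters $b$, which the known expansion in $1/b$ never does. A change of variable extends this to all $q>9m^{2}/8$. We also determine the global shape of the deflection function. It has exactly one stationary point, a maximum, when $q>9m^{2}/8$, and none otherwise. Every naked singularity leaves exactly one impact parameter undeflected.
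\end{abstract}

\maketitle

\section{Introduction}

In Randall-Sundrum brane-worlds \cite{RS} the Weyl curvature of the five-dimensional space-time acts as a source in the effective Einstein equation on the brane \cite{SMS}. This equation has the static vacuum solution \cite{tidalRN}
\begin{eqnarray}
ds^{2}&=&-f\,dt^{2}+f^{-1}dr^{2}+r^{2}\left(d\theta^{2}+\sin^{2}\theta\,d\varphi^{2}\right), \nonumber\\
f&=&1-\frac{2m}{r}+\frac{q}{r^{2}}\,. \label{metric}
\end{eqnarray}
We take $m>0$. The tidal charge $q$ replaces the squared electric charge of the Reissner-Nordstr\"{o}m metric, but it may have either sign and need not be small. The metric describes a black hole for $q\leq m^{2}$ and a naked singularity for $q>m^{2}$. A photon sphere exists for $q\leq 9m^{2}/8$.

For a ray of impact parameter $b$, Gergely, Keresztes and Dwornik \cite{GKD} obtained the deflection angle to second order in $\varepsilon=m/b$ and $\eta=q/b^{2}$:
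\begin{equation}
\delta\varphi=4\varepsilon-\frac{3\pi}{4}\eta+\frac{15\pi}{4}\varepsilon^{2}+\frac{105\pi}{64}\eta^{2}-16\varepsilon\eta+\dots \label{old}
\end{equation}
They used it to constrain the brane tension, and noted that a positive tidal charge can reverse the sign of the deflection.

More is known from the Reissner-Nordstr\"{o}m literature. The deflection is an incomplete elliptic integral, with arguments that depend on the roots of a quartic \cite{Eiroa}. Approximations in terms of the closest approach were constructed outside the photon sphere \cite{Amore}. The expansion in $1/b$ was carried to third order in Ref.~\cite{KP} and to high orders in Ref.~\cite{Jia}. For the Schwarzschild metric, the convergence and truncation of all-order series were studied in Refs.~\cite{PO,Moment}.

The closest work to ours is that of Sasaki \cite{Sasaki}, who extended the Picard-Fuchs method of Ref.~\cite{SS} and found every coefficient of the $1/b$ series for charged black holes. He also treated the marginal case $q=9m^{2}/8$ for all $b$ \cite{Sasaki2}. Strong deflection by naked singularities with a photon sphere was analysed in Refs.~\cite{Tsukamoto,IST}, and the deflection function of more highly charged ones was plotted numerically in Ref.~\cite{Riazuelo}.

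Both Eq.~(\ref{old}) and the $1/b$ series treat $\eta$ as small. In this paper we remove that assumption. We expand in the mass alone, and find a series with hypergeometric coefficients, a simple error bound and an algebraic radius of convergence. For scattered black hole rays it converges wherever the $1/b$ series can. For $q>9m^{2}/8$ its domain is strictly larger, and for $q\geq 3\sqrt{3}m^{2}/4$ it includes every ray. We also prove the global shape of the deflection function for every $q$. To our knowledge these results are new.

In Section 2 we derive the series from a contour integral. Section 3 determines its convergence, compares it with the $1/b$ series and resums it. In Section 4 we use Sasaki's equations to count the stationary points of the deflection, leaving one inequality to the Appendix. Section 5 concerns the Solar System, and Section 6 contains our conclusions.

\section{Contour integral approach}

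\subsection{Light propagation}

In the variable $w=r/b$ an equatorial null geodesic of the metric (\ref{metric}) obeys
\begin{equation}
\left(\frac{dw}{d\varphi}\right)^{2}=R(w)\equiv w^{4}-w^{2}+2\varepsilon w-\eta\,.
\end{equation}
A ray coming from infinity turns at the largest real zero $w_{0}=r_{\min}/b$ of $R$. The total change of the polar angle is
\begin{equation}
F(\varepsilon,\eta)\equiv\pi+\delta\varphi=2\int_{w_{0}}^{\infty}\frac{dw}{\sqrt{R(w)}}\,. \label{F}
\end{equation}
This function is real analytic wherever $w_{0}$ is a simple zero.

For $q\leq 9m^{2}/8$ the photon sphere has radius $r_{\rm ph}=(3m+\sqrt{9m^{2}-8q})/2$ and impact parameter $b_{c}=r_{\rm ph}/\sqrt{f(r_{\rm ph})}$. We call a ray \emph{scattered} if it returns to infinity without crossing a horizon. The scattered rays are:
\begin{itemize}
\item those with $b>b_{c}$, if $q\leq m^{2}$;
\item those with $b\neq b_{c}$, if $m^{2}<q\leq 9m^{2}/8$;
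\item all rays with $b>0$, if $q>9m^{2}/8$.
\end{itemize}
Each of them has $\eta=w_{0}^{4}-w_{0}^{2}+2\varepsilon w_{0}>-1/4$. We therefore assume throughout that
\begin{equation}
D\equiv 1+4\eta>0\,.
\end{equation}

\subsection{Choice of the contour}

Let $y=w^{2}$, with principal square roots in ${\rm Re}\,y>0$, and define
\begin{equation}
N(y)=\eta+y-y^{2},\qquad g(y)=\frac{N(y)}{2\sqrt{y}}\,.
\end{equation}
Then $R=-N(1-\varepsilon/g)$, and $g'=-(3y^{2}-y+\eta)/(4y^{3/2})$ vanishes at
\begin{equation}
y_{c}=\frac{1+\sqrt{1-12\eta}}{6}\,,\qquad \varepsilon_{c}\equiv g(y_{c})=\sqrt{y_{c}}\,(1-2y_{c})\,.
\end{equation}
For $\eta>1/12$ we choose ${\rm Im}\,y_{c}>0$. The modulus $\rho(\eta)=|\varepsilon_{c}|$ is given by
\begin{equation}
\rho^{2}=\left\{
\begin{array}{ll}
\left[1+36\eta+(1-12\eta)^{3/2}\right]/54\,, & -1/4<\eta\leq 1/12\,,\\[2pt]
(1+4\eta)\sqrt{3\eta}\,/9\,, & \eta\geq 1/12\,.
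\end{array}\right. \label{rho}
\end{equation}

Our contour is the vertical line $y=\gamma+i\tau$, with $\tau$ real and $\gamma={\rm Re}\,y_{c}\in[1/6,1/2)$. On it
\begin{equation}
{\rm Re}\,N=N(\gamma)+\tau^{2},\qquad N(\gamma)\geq D/6\,. \label{ReN}
\end{equation}
The inequality follows from $N(\gamma)/D=2\gamma/(1+6\gamma)$ for $\eta\leq 1/12$, and from $N(\gamma)=\eta+5/36$ otherwise.

The essential property of this line is that
\begin{equation}
|g(y)|\geq\rho\,,\quad\mbox{with equality only at }y=y_{c},\ \bar{y}_{c}\,. \label{key}
\end{equation}
To prove it for $\eta\leq 1/12$, put $\kappa=1-2\gamma$. Then $N=2\gamma\kappa+\tau^{2}+i\kappa\tau$ and $\rho^{2}=\gamma\kappa^{2}$. Since $|y|\leq\gamma+\tau^{2}/(2\gamma)$,
\begin{equation}
|N|^{2}-4\rho^{2}|y|\geq\kappa(6\gamma-1)\tau^{2}+\tau^{4}\,.
\end{equation}
For $\eta>1/12$ we have $\gamma=1/6$, and with $p=|y|^{2}$ we find
\begin{equation}
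4|g|^{2}=p^{3/2}+\left(2\eta+\frac{2}{3}\right)p^{1/2}+\left(\eta^{2}+\frac{2\eta}{9}\right)p^{-1/2}\,. \label{convex}
\end{equation}
This has a positive second derivative with respect to $\ln p$, and is stationary at $p=\eta/3=|y_{c}|^{2}$. This proves (\ref{key}).

Now let $\varepsilon$ be real with $|\varepsilon|<\rho$. By (\ref{key}), $|2\varepsilon\sqrt{y}|<|N|$ on the line, and the same holds on large arcs to its right. Because $N(\gamma)>0$, the polynomial $N$ has exactly one zero in ${\rm Re}\,y>\gamma$. By Rouch\'{e}'s theorem so does $R=-N+2\varepsilon\sqrt{y}$. That zero is simple, and real by conjugation symmetry, so it is $w_{0}^{2}$.

The function $y^{-1/2}(-R)^{-1/2}$, taken positive at $y=\gamma$, is thus holomorphic in this half-plane cut along $[w_{0}^{2},\infty)$. It decays as $|y|^{-3/2}$, and equals $\pm i(yR)^{-1/2}$ on the upper and lower edges of the cut. Folding the line onto the cut turns its integral into $2i\int dy\,(yR)^{-1/2}=2iF$. Hence
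\begin{equation}
F=\frac{1}{2}\int_{-\infty}^{\infty}y^{-1/2}N^{-1/2}\left(1-\frac{\varepsilon}{g}\right)^{-1/2}d\tau\,, \label{line}
\end{equation}
with principal powers. Unlike Eq.~(\ref{F}), this integral has a regular integrand and a path independent of the mass.

\subsection{Perturbative solution}

By (\ref{key}) we may expand the last factor of Eq.~(\ref{line}) and integrate term by term. With $C_{j}=4^{-j}{2j\choose j}$ this gives
\begin{equation}
F=\sum_{j=0}^{\infty}A_{j}(\eta)\,\varepsilon^{j},\qquad A_{j}=\frac{C_{j}}{2}\int_{-\infty}^{\infty}y^{-1/2}N^{-1/2}g^{-j}\,d\tau\,. \label{series}
\end{equation}
In $A_{j}$ the line may be shifted as long as $\gamma>0$ and $N(\gamma)>0$. Each $A_{j}$ is therefore analytic for $\eta>-1/4$.

For $|\eta|<2/9$ we move the line to ${\rm Re}\,y=1/3$, where $|y(1-y)|\geq 2/9$, and expand in $\eta$. Each term is a Cauchy beta integral \cite{DLMF},
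\begin{equation}
\int_{-\infty}^{\infty}y^{-a}(1-y)^{-c}\,d\tau=\frac{2\pi\,\Gamma(a+c-1)}{\Gamma(a)\Gamma(c)}\,,
\end{equation}
with $a=j/2+k+1$ and $c=j+k+1/2$. The coefficient of $\varepsilon^{j}\eta^{k}$ is
\begin{equation}
c_{jk}=\frac{(-1)^{k}\,2^{j}\sqrt{\pi}\;\Gamma\!\left(\frac{3j+1}{2}+2k\right)}{j!\,k!\;\Gamma\!\left(\frac{j}{2}+k+1\right)}\,. \label{cjk}
\end{equation}
These numbers reproduce Eq.~(\ref{old}). Collected by powers of $1/b$, they give the series already found in Ref.~\cite{Sasaki}.

We instead sum over $k$ at fixed $j$. The duplication formula gives
\[
A_{j}=c_{j0}\;{}_{2}F_{1}\!\left(\frac{3j+1}{4},\frac{3j+3}{4};\frac{j}{2}+1;-4\eta\right),
\]
and Euler's transformation turns this into
\begin{equation}
A_{j}(\eta)=\frac{c_{j0}}{(1+4\eta)^{j}}\;{}_{2}F_{1}\!\left(\frac{1-j}{4},\frac{3-j}{4};\frac{j}{2}+1;-4\eta\right). \label{Aj}
\end{equation}
By analyticity Eq.~(\ref{Aj}) holds for all $\eta>-1/4$. For odd $j$ the hypergeometric series terminates, so these coefficients are rational in $\eta$. The deflection angle begins as
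\begin{eqnarray}
\delta\varphi&=&\pi\left[{}_{2}F_{1}\!\left(\frac{1}{4},\frac{3}{4};1;-4\eta\right)-1\right]+\frac{4\varepsilon}{1+4\eta} \nonumber\\
&&+\frac{15\pi\varepsilon^{2}}{4(1+4\eta)^{2}}\;{}_{2}F_{1}\!\left(-\frac{1}{4},\frac{1}{4};2;-4\eta\right)+\frac{128\,\varepsilon^{3}}{3(1+4\eta)^{3}}+\dots \label{new}
\end{eqnarray}
In particular, the Einstein term $4m/b$ becomes $4mb/(b^{2}+4q)$.

\section{Convergence}

\subsection{Truncation error and radius of convergence}

The numbers $C_{j}$ decrease, and $C_{n}\leq(\pi n)^{-1/2}$. By (\ref{key}), the remainder of the binomial series in Eq.~(\ref{line}) after $n$ terms is at most $C_{n}(\varepsilon/\rho)^{n}/(1-\varepsilon/\rho)$. From (\ref{ReN}) and $|y|\geq|\tau|$,
\[
\frac{1}{2}\int_{-\infty}^{\infty}\frac{d\tau}{|yN|^{1/2}}\leq\int_{0}^{\infty}\frac{d\tau}{\sqrt{\tau\,(D/6+\tau^{2})}}=\frac{\Gamma(1/4)^{2}}{2\sqrt{\pi}}\left(\frac{6}{D}\right)^{1/4}.
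\]
Since $6^{1/4}\Gamma(1/4)^{2}/(2\pi)<3.3$, we obtain for $0\leq\varepsilon<\rho$ and $n\geq 1$
\begin{equation}
\left|\pi+\delta\varphi-\sum_{j=0}^{n-1}A_{j}\varepsilon^{j}\right|\leq\frac{3.3}{\sqrt{n}\,(1+4\eta)^{1/4}}\;\frac{(\varepsilon/\rho)^{n}}{1-\varepsilon/\rho}\,. \label{error}
\end{equation}

We next show that $\rho$ cannot be enlarged. For $\eta\leq 1/12$, the turning point tends to the multiple zero $\sqrt{y_{c}}$ of $R$ as $\varepsilon\uparrow\rho$. Then $F\rightarrow\infty$ by Fatou's lemma. By Abel's theorem the series diverges at $\varepsilon=\rho$, and hence beyond.

For $\eta>1/12$ there is no real singularity, and we estimate $A_{j}$ directly. Put $\sigma=\sqrt{12\eta-1}$. Then $6y_{c}-1=i\sigma$ and $\varepsilon_{c}=\rho e^{-i\vartheta}$, where
\begin{equation}
\vartheta=\arctan\frac{\sigma}{2}-\frac{1}{2}\arctan\sigma\,.
\end{equation}
This angle increases strictly from $0$ to $\pi/4$ with $\sigma$.

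By Eq.~(\ref{convex}), the saddles $y_{c}$ and $\bar{y}_{c}$ are nondegenerate minima of $|g|$ along the line, and they are its only global minima. Laplace's method \cite{Olver} therefore applies to Eq.~(\ref{series}). At $y_{c}$ we have $-yN(\ln g)''=i\sigma/2$. Each of $y$, $N$ and $-(\ln g)''$ has positive real part there, which fixes the phase of the product of their inverse square roots to be $-\pi/4$. Using $C_{j}=(\pi j)^{-1/2}[1+\mathcal{O}(1/j)]$, the two saddles give, at fixed $\eta$,
\begin{equation}
A_{j}\rho^{j}=\frac{2\cos(j\vartheta-\pi/4)}{j\sqrt{\sigma}}+\mathcal{O}(j^{-2})\,. \label{asym}
\end{equation}
The cosine does not tend to zero, so the series diverges for $\varepsilon>\rho$. At $\varepsilon=\rho$ it converges by Dirichlet's test, and its sum is $F$ by Abel's theorem. We have proved the following.

\medskip\noindent\emph{For every $\eta>-1/4$ the series (\ref{series}), with coefficients (\ref{Aj}), has radius of convergence exactly $\rho(\eta)$. Inside this radius it equals $\pi+\delta\varphi$ and obeys the bound (\ref{error}). At $\varepsilon=\rho$ it converges if and only if $\eta>1/12$.}

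\subsection{The rays described by the series}

For $q>0$ the ratio $\mu=m^{2}/q=\varepsilon^{2}/\eta$ is the same for all rays, and $\varepsilon<\rho$ means $\mu<\rho^{2}/\eta$. We have
\begin{equation}
\frac{\rho^{2}}{\eta}=\left\{
\begin{array}{ll}
(1-2y_{c})^{2}/(1-3y_{c})\,, & 0<\eta\leq 1/12\,,\\[2pt]
(1+4\eta)/(3\sqrt{3\eta})\,, & \eta\geq 1/12\,.
\end{array}\right. \label{ratio}
\end{equation}
The first expression decreases from $\infty$ to $8/9$ as $\eta$ grows. The second has the minimum $4/(3\sqrt{3})$, attained at $\eta=1/4$.

Suppose first that $q\leq 9m^{2}/8$. At $b=b_{c}$ the multiple zero of $R$ lies at $y=f(r_{\rm ph})=(1-m/r_{\rm ph})/2\geq 1/6$. It is therefore $y_{c}$, so that $\eta\leq 1/12$ and $\varepsilon=\rho$. Now increase $b$. For $q>0$ this raises the ratio (\ref{ratio}). For $q\leq 0$ it lowers $\varepsilon$ and does not lower $\rho$, which by Eq.~(\ref{rho}) increases with $\eta$. Hence the series converges for all $b>b_{c}$.

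If $q\geq 3\sqrt{3}m^{2}/4$, Eq.~(\ref{ratio}) gives for every $b>0$
\begin{equation}
\frac{\varepsilon}{\rho}\leq\left(\frac{3\sqrt{3}\,m^{2}}{4q}\right)^{1/2}\leq 1\,. \label{uniform}
\end{equation}
The equality $\varepsilon=\rho$ can occur only at $\eta=1/4$, where the series still converges. If instead $m^{2}<q<3\sqrt{3}m^{2}/4$, the series diverges for the scattered ray $b=2\sqrt{q}$. We conclude:

\medskip\noindent\emph{The series converges for every scattered ray if and only if $q\leq m^{2}$ or $q\geq 3\sqrt{3}m^{2}/4$. For $q>3\sqrt{3}m^{2}/4$ the convergence is geometric and uniform on $0<b<\infty$, by (\ref{error}) and (\ref{uniform}).}

\medskip For $9m^{2}/8<q<3\sqrt{3}m^{2}/4$, Eq.~(\ref{ratio}) shows that the divergence is confined to the interval $b_{-}<b<b_{+}$, with
\begin{equation}
b_{\pm}=\frac{\sqrt{q}}{2}\left(3\sqrt{3}\,\mu\pm\sqrt{27\mu^{2}-16}\right).
\end{equation}

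\subsection{Comparison with the expansion in $1/b$}

For $q\leq 9m^{2}/8$ the $1/b$ series cannot converge for $b\leq b_{c}$, because $F\rightarrow\infty$ as $b\downarrow b_{c}$. Our series thus converges wherever that one does.

For $q>9m^{2}/8$, let $u=1/r$ and $P(u)=u^{2}-2mu^{3}+qu^{4}$. The function $s=\sqrt{P(u)}$ is increasing for $u>0$. In terms of its inverse $U(s)$,
\begin{equation}
F=2\int_{0}^{\pi/2}U'\!\left(b^{-1}\sin\psi\right)d\psi\,.
\end{equation}
Integrals of this kind underlie the all-order expansions in the literature, see for example Ref.~\cite{PO}. The moments of $\sin\psi$ decay only as a power, so the $1/b$ series has the same radius as the Taylor series of $U$.

The function $U$ is algebraic, has no poles, and is regular at $s=0$. Its possible branch points elsewhere come from the two complex roots of $1-3mu+2qu^{2}=0$. At these roots $|u|^{2}=1/(2q)$, $f=(1-mu)/2$ and $|1-mu|^{2}=1-\mu$. All these branch points therefore lie on the circle $|s|^{2}=\sqrt{1-\mu}/(4q)$.

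If $U$ were holomorphic in a larger disc, it would extend to an entire function. It grows only as $|s|^{1/2}$, so it would be constant, which it is not. Hence the $1/b$ series converges for $\eta<\eta_{*}$ and diverges for $\eta>\eta_{*}$, where
\begin{equation}
\eta_{*}=\frac{1}{4}\sqrt{1-m^{2}/q}\,.
\end{equation}

Every ray with $\eta\leq\eta_{*}$ has $\varepsilon<\rho$. For $\eta\leq 1/12$ this follows from $\mu<8/9$. For $\eta>1/12$ we have $3\sqrt{3\eta}\,(1-4\eta)<1$, and so $\mu\leq 1-16\eta^{2}<\rho^{2}/\eta$. By continuity, the series in the mass converges on a strictly larger set of rays.

\subsection{Resummation}

The divergence for $\eta>1/12$ is caused by complex singularities. It can be removed by a conformal map, a standard device of resummation \cite{CD}, once the domain of analyticity is known.

Fix $\eta>1/12$ and write $\varepsilon_{c}=\alpha-i\beta$, where $\alpha=\rho\cos\vartheta>0$ and $\beta>0$. The quartic $R$ has a multiple zero only for $\varepsilon=\pm\alpha\pm i\beta$. Along any path avoiding these four points the zeros stay distinct. The integration path in Eq.~(\ref{F}) can then be deformed with them, and $F$ continues analytically.

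The two points with negative real part are not singularities of our branch. Indeed, $R(iv)=0$ with real $v$ forces $\varepsilon$ to be imaginary. The number of zeros in ${\rm Re}\,w>0$ is therefore constant for ${\rm Re}\,\varepsilon<0$. It equals one, since for $\varepsilon\rightarrow-\infty$ the zeros approach the three cube roots of $-2\varepsilon$ and the negative value $\eta/(2\varepsilon)$. Integrating along the horizontal half-line from this single zero defines $F$ holomorphically in ${\rm Re}\,\varepsilon<0$.

Let $\Omega$ be the $\varepsilon$-plane with the two half-lines $\alpha+iv$, $|v|\geq\beta$, removed. Its part with ${\rm Re}\,\varepsilon>-\alpha$ is simply connected and contains none of the four points. Together with the previous paragraph, this shows that $F$ is holomorphic in all of $\Omega$. On the real axis it is the physical integral (\ref{F}), because no zeros collide there. The map
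\begin{equation}
\varepsilon=\frac{2t(\rho-\alpha t)}{1-t^{2}}=\alpha+\beta\sinh\left(2\,{\rm artanh}\,t-{\rm arsinh}\frac{\alpha}{\beta}\right) \label{map}
\end{equation}
takes the unit disc onto $\Omega$, and $[0,1)$ onto $[0,\infty)$. Consequently, for $\eta>1/12$ and \emph{all} $\varepsilon\geq 0$,
\begin{equation}
\pi+\delta\varphi=\sum_{n=0}^{\infty}B_{n}t^{n},\qquad t=\frac{\varepsilon}{\rho+\sqrt{\rho^{2}-2\alpha\varepsilon+\varepsilon^{2}}}\,. \label{resum}
\end{equation}
The $B_{n}$ follow by inserting Eq.~(\ref{map}) into Eq.~(\ref{series}), and involve only $A_{0},\dots,A_{n}$. The first ones are $B_{0}=A_{0}$, $B_{1}=2\rho A_{1}$ and $B_{2}=4\rho^{2}A_{2}-2\alpha A_{1}$.

Equations (\ref{series}) and (\ref{resum}) together cover all scattered rays except those with
\begin{equation}
m^{2}<q<9m^{2}/8\,,\qquad\sqrt{12q}\leq b<b_{c}\,. \label{window}
\end{equation}
This exception has a physical origin. If the mass is raised from zero at fixed $q$ and $b$, such a ray is trapped by a photon sphere before the actual mass is reached.

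\section{Picard-Fuchs approach}

\subsection{Location of the zeros and stationary points}

In this section and the Appendix we set $m=1$, and write $h=b^{-2}$ and $u_{0}=1/r_{\min}$. Scattered rays have $h=P(u_{0})$ and $P'(u_{0})>0$, and $h>P(u)$ for $0<u<u_{0}$. The usual substitution $u=u_{0}x$ \cite{KP} gives
\begin{equation}
F=2\int_{0}^{1}\frac{dx}{\sqrt{(1-x^{2})\,Q}}\,,\qquad Q=1+(1+x^{2})\left(qu_{0}^{2}-2\nu u_{0}\right). \label{Q}
\end{equation}
Here $\nu=1-x^{3}/(1+x+x^{2}+x^{3})$ lies strictly between $3/4$ and $1$ for $0<x<1$. The signs of $\partial Q/\partial u_{0}$ and $Q-1$ then show that
\begin{eqnarray}
F_{h}>0\quad{\rm if}\ qu_{0}\leq 3/4\,,&\qquad&F_{h}<0\quad{\rm if}\ qu_{0}\geq 1\,, \label{signs}\\
F>\pi\quad{\rm if}\ qu_{0}\leq 3/2\,,&\qquad&F<\pi\quad{\rm if}\ qu_{0}\geq 2\,. \label{signs2}
\end{eqnarray}
Subscripts denote partial derivatives of $F$ as a function of $h$ and $q$. Rays outside a photon sphere have $qu_{0}<3/4$, so their deflection is positive and decreases with $b$.

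For $q>1$, Eq.~(\ref{Q}) gives $F\rightarrow 0$ as $b\rightarrow 0$. If in addition $q\leq 9/8$, Fatou's lemma gives $F\rightarrow\infty$ as $b\uparrow b_{c}$. So for every $q>1$ the deflection vanishes somewhere. By (\ref{signs2}) this can happen only for $3/2<qu_{0}<2$, where $F$ is strictly monotonic by (\ref{signs}). The zero is therefore unique.

It remains to count the stationary points in the interval $3/4<qu_{0}<1$.

\subsection{Uniqueness of the maximum}

For $q\neq 1$ define
\begin{eqnarray}
X&=&\frac{4qh}{q-1}\,,\qquad \ell=2-(3-2q)X\,, \nonumber\\
\Delta&=&16q^{3}h^{2}+(8q^{2}-36q+27)h+q-1\,, \nonumber\\
G_{1}&=&q^{2}(3-2q)X^{2}-(4q^{2}+3q-3)X+2(5-q)\,, \nonumber\\
G_{2}&=&q(3-2q)X^{2}-(26q-24)X+8\,. \label{defs}
\end{eqnarray}
We use the two differential equations derived by Sasaki, Eqs.~(3.24) and (3.14) of Ref.~\cite{Sasaki}. His variables are $y=q/4$, $z=4h$ and $\Delta\phi=F/2$. In ours the equations read
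\begin{eqnarray}
2h\left[1+2(2q-9)h\right]F_{h}-(q-1)\,\ell\,F_{q}=6hF+4\sqrt{h}\,, \label{PF1}\\
4\ell\,(h\Delta F_{h})_{h}-4\ell_{h}\,h\Delta F_{h}=(q-1)\left(3G_{1}F+G_{2}/\sqrt{h}\right). \label{PF2}
\end{eqnarray}
They were derived for black holes. However, their coefficients are polynomial in $q$ and $\sqrt{h}$ after clearing denominators, and $F$ is analytic on the connected open set of scattered rays in the $(q,h)$ plane. They therefore hold on that whole set; their validity for naked singularities was also noted in Ref.~\cite{Sasaki2}. Our use of them follows a method from the theory of period functions \cite{CS}: we read off the sign of the second derivative at a stationary point.

Let $q>1$ and $F_{h}=0$. The derivative of $F$ with respect to $q$ at fixed $u_{0}$ is $F_{q}+u_{0}^{4}F_{h}$, and it is negative by Eq.~(\ref{Q}). Thus $F_{q}<0$, and Eq.~(\ref{PF1}) forces
\begin{equation}
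\ell>0\quad\mbox{at every stationary point.} \label{ell}
\end{equation}

Suppose that $1<q\leq 9/8$. A stationary point has $u_{0}>3/(4q)\geq 2/3$, so $h>P(2/3)=4(4q-3)/81$. Then
\[
(q-1)\,\ell=2(q-1)-4q(3-2q)h<\frac{2}{81}(8q-9)(8q^{2}-9q+9)\leq 0\,.
\]
This contradicts (\ref{ell}), so there are no stationary points.

Suppose now that $q>9/8$. The discriminant of $\Delta$ with respect to $h$ is $(9-8q)^{3}<0$, so $\Delta>0$. A stationary point has $F>\pi$ by (\ref{signs}) and (\ref{signs2}). It also has $h>P(3/(4q))$, which means
\begin{equation}
X>X_{0}\equiv\frac{9(16q-15)}{64q^{2}(q-1)}\,. \label{X0}
\end{equation}
We show in the Appendix that these facts and (\ref{ell}) imply
\begin{equation}
3G_{1}F+G_{2}/\sqrt{h}<0\,. \label{ineq}
\end{equation}
Equation (\ref{PF2}) then gives $F_{hh}<0$. Every stationary point is thus a strict maximum, and there can be at most one. By (\ref{signs}) there is at least one.

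The maximal value $\delta\varphi_{\max}$ has derivative $F_{q}<0$ with respect to $q$. It diverges as $q\downarrow 9/8$, by Fatou's lemma applied to Eq.~(\ref{Q}) at $u_{0}=2/3$. Restoring $m$, we have the complete classification:

\begin{enumerate}
\item \emph{For $q\leq 9m^{2}/8$ and $b>b_{c}$, the deflection decreases strictly from $+\infty$ to $0$ as $b$ grows.}
\item \emph{For $m^{2}<q\leq 9m^{2}/8$ and $0<b<b_{c}$, it increases strictly from $-\pi$ to $+\infty$.}
\item \emph{For $q>9m^{2}/8$, it rises from $-\pi$ to a single nondegenerate maximum and then falls to $0$. The maximum is attained at $q/m<r_{\min}<4q/(3m)$, and its value decreases strictly with $q/m^{2}$.}
\item \emph{For every $q>m^{2}$ exactly one impact parameter has $\delta\varphi=0$, and this ray has $q/(2m)<r_{\min}<2q/(3m)$.}
\end{enumerate}

Statement (iii) also counts rays. Let the incoming and outgoing directions enclose an angle $\chi\in(0,\pi)$, so that $\delta\varphi=\pm\chi$ modulo $2\pi$. Suppose that $n$ of the values $\chi,\ 2\pi-\chi,\ 2\pi+\chi,\dots$ lie below $\delta\varphi_{\max}$ and none equals it. Each of them is attained twice, and $-\chi$ is attained once. Exactly $2n+1$ impact parameters therefore scatter light through the angle $\chi$.

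\section{Solar System constraints}

Ref.~\cite{GKD} derived $|q|\leq 2966\,{\rm km}^{2}$ for the Sun from the first order terms of Eq.~(\ref{old}). Our bound makes the higher orders explicit in this range.

A grazing ray has $\varepsilon\approx 2.12\times 10^{-6}$ and $|\eta|<6.2\times 10^{-9}$, so that $\varepsilon/\rho<1.11\times 10^{-5}$. With $n=3$, Eq.~(\ref{error}) shows that the terms of Eq.~(\ref{new}) up to $\varepsilon^{2}$ give the deflection in the metric (\ref{metric}) to within $3\times 10^{-15}$ rad. The observational uncertainty used in Ref.~\cite{GKD} is about $1.4\times 10^{-8}$ rad. The constraint on the tidal charge is therefore unchanged.

\section{Concluding remarks}

We have replaced the second order formula (\ref{old}) by the series (\ref{series}), which contains all orders in the mass and is exact in the tidal charge. Its coefficients are given by Eq.~(\ref{Aj}), its radius by Eq.~(\ref{rho}) and its error by Eq.~(\ref{error}).

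The largest gain is for naked singularities without a photon sphere. There the $1/b$ series fails beyond $\eta_{*}<1/4$. The series in the mass, resummed when $q<3\sqrt{3}m^{2}/4$, describes all rays, including those that are almost reflected. The threshold $3\sqrt{3}m^{2}/4$ is set by complex circular photon orbits, and does not correspond to any change in the real trajectories.

Ref.~\cite{GKD} observed that the first order terms cancel at $r_{\min}=3\pi q/(16m)$. We have shown that an undeflected ray exists without approximation precisely when there is no horizon. Its impact parameter is unique, and the first order estimate lies inside the exact interval found in Section 4.

Two limitations remain. The rays (\ref{window}) are covered by the classification of Section 4, but by neither of our series. Also, the source and the observer are at infinity throughout, so the count of rays is not yet a count of images at finite distances.

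\appendix

\section{The sign of the second derivative}

We prove the inequality (\ref{ineq}) for $q>9/8$, assuming $X>X_{0}$, $\ell>0$ and $F>\pi$. Put $\lambda=8q-9>0$.

We first show that $G_{1}<0$. Substituting Eq.~(\ref{X0}) into Eq.~(\ref{defs}) gives
\begin{equation}
G_{1}(X_{0})=-\frac{\lambda\left(\lambda^{4}+25\lambda^{3}+776\lambda^{2}+1868\lambda+1440\right)}{4(\lambda+1)^{2}(\lambda+9)^{2}}<0\,.
\end{equation}
For $q\geq 3/2$ the function $G_{1}$ decreases on $X>0$, so it is negative for $X>X_{0}$. For $q<3/2$ it is convex, and $\ell>0$ means $X<X_{1}\equiv 2/(3-2q)$. Since
\begin{equation}
G_{1}(X_{1})=-\frac{4\lambda}{3-2q}<0\,,
\end{equation}
it is negative between $X_{0}$ and $X_{1}$.

Next, $\ell>0$ implies $(3-2q)X^{2}<2X$. Therefore
\begin{equation}
G_{2}<8-24(q-1)X<8-24(q-1)X_{0}=\frac{(8q-9)(8q-45)}{8q^{2}}\,.
\end{equation}
For $q\leq 45/8$ both $G_{1}$ and $G_{2}$ are thus negative, and (\ref{ineq}) follows.

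For $q>45/8$ we use $X>X_{0}>9/(4q^{2})$. This gives
\begin{eqnarray}
G_{1}<-4q^{2}X+10-2q<1-2q\,,\qquad G_{2}<8\,, \nonumber\\
\frac{1}{\sqrt{h}}<\frac{4q}{3}\sqrt{\frac{q}{q-1}}<\frac{3q}{2}\,.
\end{eqnarray}
With $F>\pi$ we obtain $3G_{1}F+G_{2}/\sqrt{h}<3\pi(1-2q)+12q<0$, which completes the proof.

\end{document}
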